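\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand\bR{\mathbb{R}}
\newcommand\bS{\mathbb{S}}
\newcommand\bT{\mathbb{T}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cJ{\mathcal{J}}
\newcommand\cK{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cR{\mathcal{R}}
\newcommand\cV{\mathcal{V}}
\newcommand\cW{\mathcal{W}}
\newcommand\fg{\mathfrak{g}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}

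\begin{document}

\title[Degenerate stochastic systems]{Degenerate stochastic parabolic systems in Sobolev spaces: all exponents and the optimal structure condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Linear systems of possibly degenerate parabolic SPDEs with scalar principal part are solved in $W^m_p$ for every $p\in[1,\infty)$, and the solutions are shown to be strongly continuous in $W^m_p$. Up to terms dominated by the diffusion, the first order matrices are required to be scalar if $p<2$, symmetric if $p=2$, and diagonal if $p>2$. Among pointwise scale invariant hypotheses these requirements are also necessary, up to a change of basis.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the Cauchy problem in $W^m_p$ for linear stochastic parabolic systems whose diffusion may degenerate. The Zakai equation of filtering, for which $L_1$ is the natural space, and stochastic transport equations are of this kind.

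The deterministic theory is presented in \cite{OR}. Degenerate stochastic equations were studied in $W^m_p$, $p\ge2$, in \cite{KR86} and \cite{GK}. Gerencs\'er, Gy\"ongy and Krylov \cite{GGK} completed the proofs of these results and extended them to systems. Their main theorem gives a weakly continuous $W^m_p$-valued solution for $p\geq 2$ if the first order matrices are scalar up to terms dominated by the diffusion. For $p=2$ they allow symmetric matrices. Later work treats equations with jumps, in \cite{D} and \cite{LM} for $p=2$ and in \cite{GW} for $p\ge2$, and unbounded coefficients independent of $x$, in \cite{KK} for $p\ge2$. For deterministic first order systems with constant coefficients Brenner \cite{B66}, \cite{B73} proved that well-posedness in $L_p$, $p\ne2$, forces the matrices to be simultaneously diagonalisable; see also \cite{GR}. The related question of $L_p$-dissipativity is surveyed in \cite{CM}.

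Our Theorem \ref{thm main} improves the main theorem of \cite{GGK} in four ways. It holds for all $p\in[1,\infty)$, which is the largest possible range. For $p>2$ it allows diagonal matrices in place of scalar ones. It gives strong continuity in $W^m_p$. For $p\ge2$ it needs less integrability of the free terms in time. We know of no earlier solvability theorem in this generality for $p<2$, even for a single equation. Theorem \ref{thm sharp} then determines, for each $p$, all pointwise scale invariant hypotheses under which such a result holds. The answer is not symmetric under $p\mapsto p/(p-1)$, and the asymmetry is caused by the noise.

As in \cite{GGK}, we regard the derivatives of the solution as a solution of a larger system. For $p<2$ the term $|u|^{p-2}|g|^2$ in It\^o's formula is singular. We control it by adjoining adapted weights to $u$. Their construction combines the boxing inequality of Gustin \cite{Gu} with the ``be the leader'' argument of online optimisation \cite{KV}.

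We finish with notation. We work on a complete probability space with a complete filtration $(\cF_t)$ and independent $(\cF_t)$-Wiener processes $w^1,w^2,\dots$. Euclidean, Hilbert--Schmidt and $l_2$ norms are denoted by $|\cdot|$, scalar products by $\langle\cdot,\cdot\rangle$, and the space of real $M\times M$ matrices by $\bT^M$. The spaces $L_p$ and $W^m_p$ consist of functions on $\bR^d$ whose range will be clear from the context. We write $D_i=\partial/\partial x^i$, $D_{ij}=D_iD_j$, $D^\gamma$ for a multi-index $\gamma$, and $\varpi(x)=(1+|x|^2)^{1/2}$. Repeated coordinate and noise indices are summed. Integrals in $x$ are over $\bR^d$, and constants $N$ may change from line to line.

\section{Formulation}

Fix $T\in(0,\infty)$, $p\in[1,\infty)$, integers $m,M\ge1$ and constants $K,K_0>0$. We look for an $\bR^M$-valued function $u_t(x)$ on $[0,T]\times\bR^d$ such that
\begin{equation}\label{system}
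du_t=(\cL_tu_t+f_t)\,dt+(\cM^r_tu_t+g^r_t)\,dw^r_t,\qquad u_0=\psi,
\end{equation}
where
$$
\cL=a^{ij}D_{ij}+b^iD_i+c,\qquad \cM^r=\sigma^{ir}D_i+\nu^r .
$$
Here $a^{ij}=a^{ji}$ and $\sigma^{ir}$ are real valued, and $b^i,c,\nu^r$ take values in $\bT^M$.

\begin{assumption}\label{as coeff}
The coefficients are measurable in $(\omega,t,x)$ with respect to the product of the predictable and Borel $\sigma$-fields. The derivatives in $x$ of $a$ of orders $0,\dots,\max(m,2)$, of $b$ and $c$ of orders $0,\dots,m$, and of $\sigma$ and $\nu$ of orders $0,\dots,m+1$ are bounded by $K$, with the $l_2$ norm in the index $r$.
\end{assumption}

For $0\le n\le m$ set
\begin{align*}
\cK_{n,p}(t)&=\int_0^t|f_s|_{W^n_p}\,ds+\Big(\int_0^t|g_s|^2_{W^{n+1}_p}\,ds\Big)^{1/2}&&\text{if }p\ge2,\\
\cK_{n,p}(t)&=\int_0^t|f_s|_{W^n_p}\,ds+\Big|\Big(\int_0^t\sum_{|\gamma|\le n+1}|D^\gamma g_s|^2\,ds\Big)^{1/2}\Big|_{L_p}&&\text{if }p<2.
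\end{align*}
By Minkowski's inequality, for $p<2$ the second expression dominates the first up to a constant.

\begin{assumption}\label{as data}
The initial value $\psi$ is $\cF_0$-measurable and $W^m_p$-valued. The processes $f$ and $g=(g^r)$ are predictable with values in $W^m_p$ and $W^{m+1}_p$, and $\cK_{m,p}(T)<\infty$ almost surely.
\end{assumption}

Put
$$
\alpha^{ij}=2a^{ij}-\sigma^{ir}\sigma^{jr},\quad \beta^i=b^i-\sigma^{ir}\nu^r,\quad
\alpha(\lambda)=\alpha^{ij}\lambda_i\lambda_j,\quad\beta(\lambda)=\beta^i\lambda_i,
$$
and let $\cV_p\subset\bT^M$ be the space of
$$
\begin{cases}
\text{multiples of the unit matrix}&\text{if }1\le p<2,\\
\text{symmetric matrices}&\text{if }p=2,\\
\text{diagonal matrices}&\text{if }2<p<\infty.
\end{cases}
$$

\begin{assumption}\label{as structure}
For all $\omega,t,x$ and $\lambda\in\bR^d$,
$$
\dist(\beta(\lambda),\cV_p)^2\le K_0\,\alpha(\lambda).
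$$
\end{assumption}

For $M=1$ this says only that $\alpha\ge0$.

\begin{definition}
A solution is an adapted continuous $W^1_p$-valued process $u$ such that, for each $\varphi\in C_0^\infty(\bR^d,\bR^M)$, almost surely for all $t\in[0,T]$,
$$
(u_t,\varphi)=(\psi,\varphi)+\int_0^t(\cL_su_s+f_s,\varphi)\,ds+\int_0^t(\cM^r_su_s+g^r_s,\varphi)\,dw^r_s .
$$
Here $(\cdot,\cdot)$ is the pairing of distributions with test functions, and $a^{ij}D_{ij}u$ means $D_i(a^{ij}D_ju)-(D_ia^{ij})D_ju$.
\end{definition}

\begin{theorem}\label{thm main}
Let $p\in[1,\infty)$ and let Assumptions \ref{as coeff}, \ref{as data} and \ref{as structure} hold. Then \eqref{system} has a unique solution $u$. It is a strongly continuous $W^m_p$-valued process, and for all $q>0$ and $n\in\{0,\dots,m\}$
\begin{equation}\label{estimate}
E\sup_{t\le T}|u_t|^q_{W^n_p}\le N\big(E|\psi|^q_{W^n_p}+E\cK^q_{n,p}(T)\big),
\end{equation}
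where $N=N(m,p,q,d,M,K,K_0,T)$.
\end{theorem}

\begin{remark}
Assumptions 3.3 and 3.4 of \cite{GGK} amount to Assumption \ref{as structure} with the scalar and the symmetric matrices, respectively. For $p\ge2$ our proof gives uniqueness among all predictable $u$ with $\int_0^T|u_t|^2_{W^1_p}\,dt<\infty$, a class which contains the one used there. So Theorem \ref{thm main} contains Theorems 2.1, 3.1 and 3.2 of \cite{GGK}.
\end{remark}

\begin{remark}
Let $\zeta$ be smooth and supported in the unit ball, with $\zeta(0)=1$, and put $\zeta^l(x)=\zeta(x-3le_1)$. The solution of $du=\zeta^ru\,dw^r$, $u_0=1$, satisfies $u_T(3re_1)=\exp(w^r_T-T/2)$ and is almost surely unbounded. Hence the theorem fails for $p=\infty$.

Next consider $du=g\,dw^1$, $u_0=0$, where $g_t=\zeta^l$ on the $l$-th of $k$ equal subintervals of $[0,T]$. The Sobolev norms of $g_t$ do not depend on $t$ or $k$, while $|u_T|_{L_p}^p$ is of order $k^{1-p/2}$. Hence for $p<2$ not even $\sup_t|g_t|_{W^n_p}$, with $n$ arbitrary, controls the solution. This explains the order of integration in $\cK_{n,p}$, which is familiar from stochastic integration in $L_p$ \cite{NVW}.
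\end{remark}

We turn to the necessity of Assumption \ref{as structure}. A nonempty set $\cC\subset[0,\infty)\times\bT^M$ is called a \emph{parabolic cone} if $(A,B)\in\cC$ implies $(s^2A,sB)\in\cC$ for all $s\in\bR$. We say that \eqref{system} is \emph{of type} $\cC$ if $(\alpha(\lambda),\beta(\lambda))\in\cC$ for all $\omega,t,x,\lambda$. Assumption \ref{as structure} and the conditions of \cite{GGK} are of this form.

\begin{theorem}\label{thm sharp}
Let $p\in[1,\infty)$ and let $\cC$ be a parabolic cone. The following are equivalent.
\begin{enumerate}
\item[(i)] There are an invertible $S\in\bT^M$ and a constant $K_0$ such that $\dist(S^{-1}BS,\cV_p)^2\le K_0A$ for all $(A,B)\in\cC$.
\item[(ii)] For each $m\geq1$ the conclusions of Theorem \ref{thm main} hold for all systems of type $\cC$ satisfying Assumptions \ref{as coeff} and \ref{as data}, with $N$ depending on $\cC$ in place of $K_0$.
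\item[(iii)] There are an integer $n\ge0$ and constants $q>0$ and $N$ such that
$$
E|u_T|^q_{W^n_p}\le N|\psi|^q_{W^n_p}
$$
whenever \eqref{system} is of type $\cC$, the functions $c,\sigma,f,g$ vanish, $a,b,\nu$ are nonrandom step functions of $t$ alone, bounded by one, and $\psi$ is nonrandom with Fourier transform in $C_0^\infty$.
\end{enumerate}
\end{theorem}

In (iii) $u$ is the solution given by the Fourier transform. The theorem concerns classes of systems, and an individual system may be well posed for other reasons. For example, uncoupled equations with different drifts are covered for every $p$ by the case $M=1$.

\section{Preliminaries}

We use the following standard result on nondegenerate systems; see \cite{KR81} and \cite[Theorem 4.1]{GGK}.

\begin{theorem}\label{thm L2}
Let Assumption \ref{as coeff} hold, let $\alpha(\lambda)\ge\eps|\lambda|^2$ with a constant $\eps>0$, and let $0\le n\le m$. Suppose that $\psi$ is $\cF_0$-measurable, $f$ and $g$ are predictable, and
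$$
E|\psi|^2_{W^n_2}+E\int_0^T\big(|f_t|^2_{W^{n-1}_2}+|g_t|^2_{W^n_2}\big)dt<\infty.
$$
Then there is a unique adapted $u$ in $L_2(\Omega;C([0,T];W^n_2))\cap L_2(\Omega\times(0,T);W^{n+1}_2)$ which satisfies \eqref{system} in the sense of distributions.
\end{theorem}

Call the data \emph{regular} if they vanish outside a nonrandom ball, and the derivatives of $\psi$ and $f$ up to order $m$ and of $g$ up to order $m+1$ are bounded by a nonrandom constant. For regular data and $\eps\in(0,1]$ we denote by $u^\eps$ the solution of \eqref{system} with $\cL+\eps\Delta$ in place of $\cL$.

We also use It\^o's formula in the following form. Suppose that $u_0\in L_2$, that $u\in L_2(0,T;W^1_2)$, and that
$$
du=(D_iF^i+F^0)\,dt+H^r\,dw^r
$$
with predictable $F^i,F^0,H\in L_2(0,T;L_2)$, all almost surely. Then $u$ is continuous in $L_2$, see \cite{KR81}. If $\Phi\in C^2(\bR^M)$ has bounded second derivatives and $\Phi(0)=0$, $\Phi'(0)=0$, then
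\begin{align}
d\int\Phi(u)\,dx={}&\int\Big(\langle\Phi'(u),F^0\rangle-\Phi''(u)[D_iu,F^i]+\tfrac12\Phi''(u)[H^r,H^r]\Big)dx\,dt\nonumber\\
&+\int\langle\Phi'(u),H^r\rangle\,dx\,dw^r .\label{ito}
\end{align}
To see this, mollify in $x$, apply the usual formula for each $x$, integrate, and pass to the limit.

The next lemma is a variant of \cite[Lemma 5.2]{GGK}. We write $y^*_t=\sup_{s\le t}y_s$.

\begin{lemma}\label{lem gronwall}
Let $y\ge0$ and $\Gamma$ be adapted c\`adl\`ag processes, with $\Gamma$ increasing and $\Gamma_0=0$, and let $\mu$ be a continuous local martingale with $\mu_0=0$. Assume that
$$
dy\le Ky\,dt+d\Gamma+d\mu,\qquad d[\mu]\le K(y^2\,dt+y\,d\Gamma).
$$
Assume also that there is a random variable $\Xi\geq0$ such that for every $\varkappa>0$ we have $\Gamma_t\le\varkappa y^*_t+K(\varkappa)\Xi$ for all $t$, with a constant $K(\varkappa)$. Then $E(y_T^*)^q\le NE(y_0+\Xi)^q$ for all $q>0$, where $N$ depends only on $K,K(\cdot),q,T$.
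\end{lemma}

\begin{proof}
Suppose the right-hand side is finite. Stop the processes when $\int_0^ty\,ds+|\mu_t|$ reaches a given level. The bound on $\Gamma$ with $\varkappa=1/2$ then shows that $E(y^*_T)^q<\infty$. For $s<t\le s+1$ the Burkholder--Davis--Gundy inequality gives
$$
E(y^*_t)^q\le NE\big[(y^*_s)^q+(t-s)^{q/2}(y^*_t)^q+\Gamma_t^q+(y^*_t\Gamma_t)^{q/2}\big].
$$
Taking $t-s$ and $\varkappa$ small and using Young's inequality, we get $E(y^*_t)^q\le NE(y^*_s+\Xi)^q$. Iterate this and remove the stopping.
\end{proof}

A \emph{reduced system} is one of the form
\begin{equation}\label{reduced}
\begin{split}
du={}&\big[a^{ij}D_{ij}u+\sigma^{ir}D_iG^r+(h^i+B^i)D_iu+\bar cu+\bar f\big]dt\\
&+\big[\sigma^{ir}D_iu+G^r\big]dw^r,\qquad G^r=\nu^ru+g^r,\qquad u_0=\psi,
\end{split}
\end{equation}
where $a,\sigma$ are bounded with two derivatives, $h,B$ are bounded with one derivative, $\bar c,\nu$ are bounded, and
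$$
h^i\in\cV_p,\qquad |B^i\lambda_i|^2\le N\alpha(\lambda).
$$
Applying the last inequality to each entry, we obtain
\begin{equation}\label{subunit}
|B^i\xi_i|^2+|B^{i*}\xi_i|^2\le N\alpha^{ij}\langle\xi_i,\xi_j\rangle\quad\text{for }\xi_1,\dots,\xi_d\in\bR^M .
\end{equation}
We call $u$ an \emph{$L_2$-solution} if it satisfies \eqref{reduced} in the sense of distributions and, almost surely, $\psi\in L_2$, $\bar f,g\in L_2(0,T;L_2)$ and $u\in L_2(0,T;W^1_2)$.

Under Assumptions \ref{as coeff} and \ref{as structure}, \eqref{system} is a reduced system. Indeed, take for $h^i$ the orthogonal projection of $\beta^i$ on $\cV_p$, and
$$
B^i=\beta^i-h^i,\qquad \bar c=c-\sigma^{ir}D_i\nu^r,\qquad\bar f=f-\sigma^{ir}D_ig^r.
$$
To show that the derivatives of $u$ also satisfy a reduced system we need the following lemma. It refines the Lipschitz continuity of $\sqrt\alpha$, which is due to Freidlin \cite{F} and Phillips and Sarason \cite{PS}.

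\begin{lemma}\label{lem root}
Let $\alpha(x)$ be nonnegative symmetric $d\times d$ matrices, bounded with two derivatives. Then $D_k\alpha=\Lambda_k+\Lambda_k^*$, where $\Lambda_k$ is a Borel function of $(\alpha,D_k\alpha)$ and
$$
|\Lambda_k|+|D\Lambda_k|\le N,\qquad|\Lambda_k^*\lambda|^2\le N\alpha(\lambda).
$$
The constant $N$ depends only on $d$ and the bounds for $\alpha$.
\end{lemma}

\begin{proof}
Let $\theta=(\alpha+\eta I)^{1/2}$ with $\eta\in(0,1)$. At a given point choose an orthonormal basis $(e_i)$ of eigenvectors of $\theta$, with eigenvalues $\theta_i$. In this basis, without summation,
\begin{gather*}
(\theta_i+\theta_j)D_k\theta^{ij}=D_k\alpha^{ij},\\
(\theta_i+\theta_j)D_{kl}\theta^{ij}=\big(D_{kl}\alpha-D_k\theta\,D_l\theta-D_l\theta\,D_k\theta\big)^{ij}.
\end{gather*}
A nonnegative function $z$ with bounded second derivatives satisfies $|Dz|^2\le Nz$. Applying this to $\alpha(e_i\pm e_j)$ gives $|D_k\alpha^{ij}|\le N(\theta_i+\theta_j)$. The first identity now gives $|D\theta|\le N$, and the second gives $|\theta D_{kl}\theta|\le N$. So $\theta D_k\theta$ is bounded and Lipschitz uniformly in $\eta$, and $|(\theta D_k\theta)^*\lambda|\le N|\theta\lambda|$. Its entries $\theta_i(\theta_i+\theta_j)^{-1}D_k\alpha^{ij}$ converge as $\eta\to0$. Take the limit for $\Lambda_k$.
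\end{proof}

\begin{lemma}\label{lem diff}
Let Assumptions \ref{as coeff} and \ref{as structure} hold, let the data be regular, and let $n\le m$. Then $U^\eps=(D^\gamma u^\eps)_{|\gamma|\le n}$ is an $L_2$-solution of a reduced system with leading coefficients $a+\eps I$ and $\sigma$. Its other coefficients $\tilde h,\tilde B,\tilde c,\tilde\nu$ and its free terms $\tilde f,\tilde g$ do not depend on $\eps$. The bounds for the coefficients depend only on $m,d,M,K,K_0$, and
$$
\tilde g=(D^\gamma g)_{|\gamma|\le n},\qquad|\tilde f|\le N\sum_{|\gamma|\le n}|D^\gamma f|+N\sum_{|\gamma|\le n+1}|D^\gamma g| .
$$
\end{lemma}

\begin{proof}
The operator $\eps\Delta$ commutes with $D^\gamma$, so we leave it out and drop the index $\eps$. Apply $D^\gamma$ to \eqref{reduced}. The coefficient of $dw^r$ becomes $\sigma^{ir}D_iU^\gamma+\tilde G^{r\gamma}$, where
$$
\tilde G^{r\gamma}=D^\gamma G^r+[D^\gamma,\sigma^{jr}]D_ju=(\tilde\nu^rU)^\gamma+D^\gamma g^r
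$$
with bounded $\tilde\nu$. Write $\equiv$ for equality up to linear combinations, with bounded coefficients, of the components of $U$ and $\tilde g$. By the Leibniz rule,
\begin{align*}
D^\gamma(a^{ij}D_{ij}u)&\equiv a^{ij}D_{ij}U^\gamma+\gamma_k(D_ka^{ij})D_{ij}D^{\gamma-e_k}u,\\
D^\gamma(\sigma^{ir}D_iG^r)&\equiv\sigma^{ir}D_i\tilde G^{r\gamma}-\gamma_k\sigma^{ir}(D_k\sigma^{jr})D_{ij}D^{\gamma-e_k}u,\\
D^\gamma(\beta^iD_iu+\bar cu)&\equiv\beta^iD_iU^\gamma .
\end{align*}
Since $D_{ij}=D_{ji}$, the two terms containing $\gamma_k$ add up to
$$
\tfrac12\gamma_k(D_k\alpha^{ij})D_{ij}D^{\gamma-e_k}u=\gamma_k\Lambda_k^{ij}D_iU^{\gamma-e_k+e_j}=:(\Theta^iD_iU)^\gamma .
$$
By Lemma \ref{lem root}, $\Theta$ is bounded and Lipschitz and $|\Theta^i\lambda_i|^2\le N\alpha(\lambda)$. Take $\tilde h^i=h^i\otimes I$ and $\tilde B^i=B^i\otimes I+\Theta^i$, and note that $\tilde h^i$ is scalar, symmetric or diagonal when $h^i$ is.
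\end{proof}

\begin{remark}\label{rem weight}
If $u$ satisfies \eqref{system} and $s\in\bR$, then $\varpi^su$ satisfies the system obtained by replacing $D_i$ with $D_i+\chi_i$, where $\chi_i=-sD_i\log\varpi$, and multiplying the data by $\varpi^s$. This preserves Assumption \ref{as coeff}, with another $K$. It leaves $\alpha$ unchanged and adds $\alpha^{ij}\chi_jI$ to $\beta^i$, so it also preserves Assumption \ref{as structure}.
\end{remark}

\section{The main estimate}

Fix $\delta\in(0,1)$. The constants $N$ below do not depend on it. If $p\ge2$, set
$$
\Phi(u)=\sum_{l=1}^M\phi(u^l),\qquad W(u)=(|u|\wedge\delta^{-1})^{p-2},
$$
where $\phi(0)=\phi'(0)=0$ and $\phi''(s)=p(p-1)(|s|\wedge\delta^{-1})^{p-2}$. If $p<2$, set
$$
\Phi(u)=(|u|^2+\delta)^{p/2}-\delta^{p/2},\qquad W(u)=(|u|^2+\delta)^{p/2-1}.
$$
As $\delta\downarrow0$, $\Phi$ increases to $\sum_l|u^l|^p$ and to $|u|^p$, respectively. In both cases
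\begin{equation}\label{Phi}
|\Phi'|\le NW|u|,\quad \|\Phi''\|\le NW,\quad W|u|^2\le N\Phi,\quad W\le|u|^{p-2},
\end{equation}
where $\|\cdot\|$ is the operator norm. Hence $(W|u|)^p\le N\Phi^{p-1}$, and $W^p\le N\Phi^{p-2}$ if $p\ge2$. With $y=\int\Phi(u)\,dx$, H\"older's inequality gives
\begin{equation}\label{holder}
\begin{split}
\int W|u||\bar f|\,dx&\le Ny^{1-1/p}|\bar f|_{L_p},\\
\int W|g|^2\,dx&\le Ny^{1-2/p}|g|^2_{L_p}\quad\text{if }p\ge2.
\end{split}
\end{equation}

\begin{lemma}\label{lem basic}
Let $u$ be an $L_2$-solution of a reduced system and let $y_t=\int\Phi(u_t)\,dx$. There is a continuous local martingale $\mu$ such that
\begin{gather*}
dy\le\Big(Ny+\int\big[\langle\Phi'(u),\bar f\rangle+NW(u)|g|^2\big]dx\Big)dt+d\mu,\\
d[\mu]\le Ny\Big(y+\int W(u)|g|^2\,dx\Big)dt .
\end{gather*}
If $p<2$, the same $N$ serves when further components are adjoined to $u$ and $B,\bar c,\nu$ are extended by zero.
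\end{lemma}

\begin{proof}
Use \eqref{ito} with $F^i=a^{ij}D_ju+\sigma^{ir}G^r$, $H^r=\sigma^{ir}D_iu+G^r$ and
$$
F^0=(h^i-D_ja^{ij})D_iu+B^iD_iu-(D_i\sigma^{ir})G^r+\bar cu+\bar f .
$$
The mixed terms cancel:
$$
-\Phi''[D_iu,F^i]+\tfrac12\Phi''[H^r,H^r]=-\tfrac12\mathcal D+\tfrac12\Phi''[G^r,G^r],
$$
where $\mathcal D=\alpha^{ij}\Phi''[D_iu,D_ju]$. By \eqref{Phi}, the terms containing $G$ and $\bar c$ are at most $N\Phi+NW|g|^2$.

Because $h^i\in\cV_p$, we can integrate $\langle\Phi'(u),(h^i-D_ja^{ij})D_iu\rangle$ by parts so that the derivative falls on the coefficient, and the integral is at most $Ny$. In the same way $|\int\sigma^{i\cdot}D_i\Phi(u)\,dx|\le Ny$. Together with the Cauchy--Schwarz inequality for $\int W|u||G|\,dx$, this gives the bound for $[\mu]$. It remains to prove that
\begin{equation}\label{Bterm}
\int\langle\Phi'(u),B^iD_iu\rangle\,dx\le\frac12\int\mathcal D\,dx+Ny .
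\end{equation}

Let $p\ge2$. Then $\mathcal D=\sum_k\phi''(u^k)\alpha(Du^k)$. For fixed $k,l$, integration by parts gives
\begin{align*}
\int\phi'(u^k)B^{ikl}D_iu^l\,dx&=-\int\big[\phi''(u^k)B^{ikl}D_iu^k+\phi'(u^k)D_iB^{ikl}\big]u^l\,dx\\
&\le\int\Big[\frac1{2M}\phi''(u^k)\alpha(Du^k)+NW|u|^2\Big]dx .
\end{align*}
Summing over $k,l$ we get \eqref{Bterm}.

Let $p<2$. Put $Z=(|u|^2+\delta)^{1/2}$ and $e=u/Z$. Since $|e|\le1$ and $p\ge1$,
$$
\Phi''[\xi,\xi]=pZ^{p-2}\big(|\xi|^2-(2-p)\langle e,\xi\rangle^2\big)\ge pZ^{p-2}|\xi-\langle e,\xi\rangle e|^2 .
$$
Also $ZD_ie=D_iu-\langle e,D_iu\rangle e$. Therefore $\mathcal D\ge pZ^p\alpha^{ij}\langle D_ie,D_je\rangle$. Next,
$$
\langle\Phi'(u),B^iD_iu\rangle=\langle e,B^ie\rangle D_i(Z^p)+pZ^p\langle e,B^iD_ie\rangle .
$$
As $Z^p\langle e,B^ie\rangle\in W^1_1$, the integral of this expression equals
$$
\int Z^p\big\{(p-1)\langle e,B^iD_ie\rangle-\langle B^{i*}D_ie,e\rangle-\langle e,(D_iB^i)e\rangle\big\}dx .
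$$
Now \eqref{Bterm} follows from \eqref{subunit}, Young's inequality and $Z^p|e|^2=W|u|^2\le N\Phi$. For $p<2$ we have used only \eqref{subunit} and the operator norms of $D_iB^i$, $\bar c$ and $\nu$. This proves the last assertion.
\end{proof}

If $p\ge2$, we combine Lemma \ref{lem basic}, \eqref{holder} and Lemma \ref{lem gronwall}, and let $\delta\downarrow0$. For every $L_2$-solution of a reduced system we obtain
\begin{equation}\label{pge2}
E\sup_{t\le T}|u_t|^q_{L_p}\le NE\Big[|\psi|_{L_p}+\int_0^T|\bar f|_{L_p}\,dt+\Big(\int_0^T|g|^2_{L_p}\,dt\Big)^{1/2}\Big]^q .
\end{equation}

For $p<2$ the function $W$ is large where $u$ is small. We therefore add components which keep the solution away from zero where $g$ acts. A \emph{weight} is a finite family $\rho=(\rho^\iota)$ of adapted processes whose values are nonnegative functions in $C^2\cap W^2_2$, such that $\rho_0=0$ and $\rho$ is right-continuous and constant between finitely many stopping times. For a nonnegative function $z$ put
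$$
\cE(z)=z^{p-1}(|Dz|+|D^2z|)+z^{p-2}|Dz|^2,
$$
with $\cE(z)=0$ where $z=0$. The \emph{cost} of the weight is
\begin{align*}
\cA_t={}&\int_0^t\!\!\int(|\rho_s|^2+\delta)^{p/2-1}|g_s|^2\,dx\,ds+\sum_\iota\int_0^t\!\!\int\cE(\rho^\iota_s)\,dx\,ds\\
&+\sum_\iota\sum_{s\le t}\int\big((\rho^\iota_s)^p-(\rho^\iota_{s-})^p\big)_+\,dx .
\end{align*}

\begin{lemma}\label{lem weight}
Let $p<2$, let $u$ be an $L_2$-solution of a reduced system, and let $\rho$ be a weight. Then for $q>0$, with $N$ independent of $\rho$,
$$
E\sup_{t\le T}\Big(\int\Phi(u_t)\,dx\Big)^{q}\le NE\Big[|\psi|^p_{L_p}+\Big(\int_0^T|\bar f|_{L_p}\,dt\Big)^p+\cA_T\Big]^{q}.
$$
\end{lemma}

\begin{proof}
We may assume that $\cA_T<\infty$. The $h^i$ are scalar. So between the jumps of $\rho$ the pair $(u,\rho)$ solves a reduced system in which $B,\bar c,\nu$ are extended by zero and the free terms in the equation for $\rho^\iota$ are
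$$
g^{\iota r}=-\sigma^{jr}D_j\rho^\iota,\qquad\bar f^\iota=-a^{ij}D_{ij}\rho^\iota-\sigma^{ir}D_ig^{\iota r}-h^iD_i\rho^\iota .
$$
We have $W(u,\rho)\le(|\rho|^2+\delta)^{p/2-1}\le(\rho^\iota)^{p-2}$, and $D\rho^\iota=0$ where $\rho^\iota=0$. Hence
$$
W(u,\rho)\big(\rho^\iota|\bar f^\iota|+|g^\iota|^2\big)\le N\cE(\rho^\iota).
$$
For $C\geq0$ the derivative of $s\mapsto(C+s^{2/p})^{p/2}$ lies in $[0,1]$. So the jumps of $y=\int\Phi(u,\rho)\,dx$ are at most those of $\cA$. By Lemma \ref{lem basic} and \eqref{holder}, Lemma \ref{lem gronwall} applies to $y$ with
$$
d\Gamma=Ny^{1-1/p}|\bar f|_{L_p}\,dt+N\,d\cA .
$$
Finally, $\Phi(u)\le\Phi(u,\rho)$ and $y_0\le|\psi|^p_{L_p}$.
\end{proof}

\begin{lemma}\label{lem cover}
Let $p<2$. Let $g$ be predictable and vanish outside a nonrandom ball, and let $|g|+|Dg|$ be bounded. Then for every $\eta>0$ there is a weight with
$$
\cA_T\le\eta+N(d,p,T)\int\Big(\int_0^T\big(|g_t|^2+|Dg_t|^2\big)dt\Big)^{p/2}dx .
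$$
\end{lemma}

\begin{proof}
Denote the last integral by $\mathcal G$. Let $g$ vanish outside a finite union $Q_0$ of unit dyadic cubes, and choose an integer $k_0$ with $\delta^{p/2-1}4^{k_0}|Q_0|\le\eta$. Call the dyadic cubes of side $2^{-j}$ in $Q_0$ \emph{leaves}. For a leaf $L$ and a point $x$ put
$$
\fg_t(L)=\Big(\int_0^t\sup_L|g_s|^2\,ds\Big)^{1/2},\qquad\fg(x)=\Big(\int_0^T|g_s(x)|^2\,ds\Big)^{1/2}.
$$
Take a nonrandom $j$ so large that $\fg_T(L)<\fg(x)+2^{k_0-1}$ for $x\in L$. For $k\ge k_0$ let $H_k(t)$ be the union of the leaves with $\fg_t(L)\ge2^k$. These sets increase with $t$, they are empty for $k$ above a nonrandom bound, and $H_k(T)\subset\{\fg>2^{k-1}\}$.

Let $H$ be a union of leaves, and let $\cQ$ be a family of disjoint dyadic cubes in $Q_0$ with sides $\ell(Q)\in[2^{-j},1]$. Set
$$
\cJ(H,\cQ)=\sum_{Q\in\cQ}\ell(Q)^{p-2}\big(|Q|+|H\cap Q|\big).
$$
Let $\cJ(H)$ be the minimum of this over the families covering $H$, and call the minimisers \emph{optimal}. Clearly $\cJ(H)$ increases with $H$.

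\emph{Step 1.} We claim that
\begin{equation}\label{boxing}
\sum_{k\ge k_0}2^{kp}\cJ(H_k(T))\le N\mathcal G .
\end{equation}
Let $O\supset H$ be an open set of finite perimeter. Cover $H$ by the maximal dyadic cubes $Q$ of side at most one which contain a leaf of $H$ and satisfy $|O\cap Q|>2^{-d-1}|Q|$. If $\ell(Q)=1$, then $1\le N|O\cap Q|$. Otherwise $|O\cap Q|\le|Q|/2$ by maximality, and the relative isoperimetric inequality shows that $\ell(Q)^{d-1}$ is at most $N$ times the perimeter of $O$ in the interior of $Q$. Since $\ell(Q)^{p-2}|Q|\le\ell(Q)^{d-1}$, we get
$$
\cJ(H)\le N(|O|+\Per O).
$$
Apply this to $H_k(T)$ and $O=\{\fg^p>s\}$, integrate over $2^{(k-2)p}<s<2^{(k-1)p}$, and sum over $k$. By the coarea formula the left-hand side of \eqref{boxing} is at most $N|\fg^p|_{W^1_1}$. This is at most $N\mathcal G$, because $|D\fg|^2\le\int_0^T|Dg_s|^2\,ds$.

\emph{Step 2.} Let $H\subset H'$ and let $\cQ$ be optimal for $H$. We show that there is a family $\cQ'$, optimal for $H'$, such that every cube of $\cQ$ lies in a cube of $\cQ'$.

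Start with any optimal $\cQ'$, and suppose that $Q\in\cQ$ lies in none of its cubes. The cubes of $\cQ'$ meeting $Q$ then lie in $Q$ and form a cover $\cQ''$ of $H'\cap Q$. Optimality of $\cQ$ gives $\cJ(H,\{Q\})\le\cJ(H,\cQ'')$. Since $\ell^{p-2}$ decreases with $\ell$, passing from $H$ to $H'$ increases the left-hand side by no more than the right-hand side. Hence $\cQ'$ stays optimal when $\cQ''$ is replaced by $Q$. Do this for each such $Q$.

As $\cQ'$ also covers $H$, we have
\begin{equation}\label{leader}
\sum_{Q\in\cQ'}\ell(Q)^{p-2}|(H'\setminus H)\cap Q|=\cJ(H',\cQ')-\cJ(H,\cQ')\le\cJ(H')-\cJ(H).
\end{equation}

\emph{Step 3.} Start from the empty family, and apply Step 2, with a fixed rule of choice, each time $H_k(t)$ changes. This gives adapted optimal covers $\cQ_k(t)$ of $H_k(t)$. Let $\zeta\in C_0^\infty$ satisfy $0\le\zeta\le1$ and equal one on $[0,1]^d$, and let $\zeta_Q$ be its copy translated and scaled to $Q$. Define the weight by
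$$
\rho^{k,Q}_t=2^k\ell(Q)\,\zeta_Q\,\mathbf 1_{Q\in\cQ_k(t)} .
$$
We estimate the three terms of $\cA_T$.

If a leaf $L$ enters $H_k$ at time $\tau$, let $\ell_k(L)$ be the side of the cube of $\cQ_k(\tau)$ containing it. By Step 2, $|\rho_t|\ge2^k\ell_k(L)$ on $L$ for all $t\ge\tau$. So the times at which $2^k\le\fg_t(L)<2^{k+1}$ contribute at most $3\cdot2^{kp}\ell_k(L)^{p-2}|L|$ to the integral over $L$ in the first term. By \eqref{leader}, the sum of these quantities over $L$ is at most $3\cdot2^{kp}\cJ(H_k(T))$. The times at which $\fg_t(L)<2^{k_0}$ contribute at most $\eta$ in total.

Since $|D\zeta|^2\le N\zeta$, for each $t$ and $k$
$$
\sum_Q\int\cE(\rho^{k,Q}_t)\,dx\le N2^{kp}\sum_{Q\in\cQ_k(t)}\ell(Q)^{p-2}|Q|\le N2^{kp}\cJ(H_k(T)).
$$

By Step 2 each $\rho^{k,Q}$ jumps upwards at most once, at a cost of at most $N2^{kp}\ell(Q)^p|Q|$. The cubes of a given side which ever belong to $\cQ_k(t)$ are disjoint and lie in the union of $\cQ_k(T)$, whose measure is at most $\cJ(H_k(T))$. Summing the geometric series over the sides, we bound the cost of these jumps by $N2^{kp}\cJ(H_k(T))$.

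Now sum over $k$ and use \eqref{boxing}.
\end{proof}

\begin{lemma}\label{lem estimate}
Let Assumptions \ref{as coeff} and \ref{as structure} hold and let the data be regular. Then $u^\eps$ satisfies \eqref{estimate} with $N=N(m,p,q,d,M,K,K_0,T)$.
\end{lemma}

\begin{proof}
Consider the reduced system of Lemma \ref{lem diff}, and note that $\int_0^T|\tilde f|_{L_p}\,dt\le N\cK_{n,p}(T)$. If $p\ge2$, apply \eqref{pge2}. If $p<2$, apply Lemma \ref{lem weight} with exponent $q/p$, using the weight which Lemma \ref{lem cover} provides for $\tilde g$. Then let $\eta\to0$ and $\delta\downarrow0$.
\end{proof}

\section{Proof of Theorem \ref{thm main}}

\subsection*{Uniqueness}
Let $u$ satisfy \eqref{system} with zero data. If $p\ge2$ and $u\in L_2(0,T;W^1_p)$, then by Remark \ref{rem weight} $\varpi^{-d}u$ is an $L_2$-solution of a reduced system. Since $\cV_p\subset\cV_2$, estimate \eqref{pge2} with $p=2$ gives $u=0$.

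Let $p<2$. Now $u$ need not be locally in $W^1_2$, and we have to mollify it. The error in the stochastic term must be small in a norm in which the integration in $t$ comes first. We obtain this from the equation itself.

Set $|X|^*_s=|\varpi^dX|_{L_s}$, so that $|X|_{L_1}\le N|X|_s^*$ for $1\le s\le2$. Multiply $u$ by $\varpi^{-2d-2}$, stop it, set the coefficients to zero after the stopping time, and divide $u$ by a constant. In this way we may assume that $p=1$, that $u$ is continuous in $W^1_1$, and that
$$
|u_t|^*_1+|Du_t|_1^*\le1\quad\text{for all }\omega,t .
$$
Note that $\cL u=D_iF^i+F^0$ with $|F^i|+|F^0|\le N(|u|+|Du|)$.

For a function $\varphi$ write $\varphi_k(x)=2^{kd}\varphi(2^kx)$. Let $\kappa=\varpi^{-2d-2}$. Let $\eta$ be a real Schwartz function whose Fourier transform has compact support and equals one near the origin. Put $\Pi_kX=\eta_k*X$, $\Delta_0=\Pi_0$ and $\Delta_k=\Pi_k-\Pi_{k-1}$ for $k\geq1$. We use two elementary facts. If $|\varphi|\le N\kappa$ and $k\geq0$, Young's inequality gives
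\begin{equation}\label{young}
|\varphi_k*X|_s^*\le N2^{kd(1-1/s)}|X|^*_1 .
\end{equation}
If the Fourier transform of $X$ is supported in $\{|\xi|\le N2^k\}$, then $X=\varphi_k*X$ for a fixed Schwartz function $\varphi$, and so
\begin{equation}\label{bernstein}
|X|+2^{-k}|DX|\le N\kappa_k*|X| .
\end{equation}
For a time interval $I$ put
$$
\|X\|_I=E\int\Big(\int_I|X_t(x)|^2\,dt\Big)^{1/2}dx .
$$
This is subadditive in $X$ and in $I$, and $\|\kappa_k*|X|\|_I\le N\|X\|_I$. Fix a large $j$, and set
$$
\eps=2^{-j},\qquad v=\Pi_ju,\qquad R=\kappa_j*\big(\eps|v|+\eps|Dv|+|u-v|\big).
$$

\emph{Step 1.} We show that
\begin{equation}\label{Rbound}
\|R\|_I\le N\eps^{3/2}\quad\text{if }|I|\le\eps^2 .
\end{equation}
Let $\vartheta=1/(2d+2)$ and define $s\in(1,2)$ by $d(1-1/s)=\vartheta$. For $k\ge1$ we have $\Delta_k=2^{-k}\varphi^i_k*D_i$ with Schwartz functions $\varphi^i$. So \eqref{young} gives, for all $k\geq0$,
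$$
|\Delta_ku_t|^*_s\le N2^{-k+\vartheta k},\qquad|\Delta_k\cL u_t|^*_s\le N2^{k+\vartheta k}.
$$
Let $I=[t',t'']$ with $|I|\le4^{-k}$. For each $x$ the process
$$
\mu_t(x)=\Delta_ku_t(x)-\Delta_ku_{t'}(x)-\int_{t'}^t\Delta_k\cL u_\tau(x)\,d\tau
$$
is a martingale, and $|\mu_{t''}|^*_s\le N2^{-k+\vartheta k}$. Applying Doob's $L_s$ inequality for each $x$, we get
\begin{equation}\label{doob}
E\int\sup_{t\in I}|\Delta_ku_t|\,dx\le N2^{-k+\vartheta k}.
\end{equation}

Now let $|I|\le\eps^2$. For $k\le j$, \eqref{doob} gives $\|\Delta_ku\|_I\le N\eps2^{-k+\vartheta k}$. For $k>j$ we split $I$ into $4^{k-j}$ equal parts and obtain $\|\Delta_ku\|_I\le N\eps^22^{\vartheta k}$. Put $n=(d+1)j$. By \eqref{bernstein},
$$
\|R\|_I\le N\eps^2\sum_{k\le n}2^{\vartheta k}+\big\|\kappa_j*|u-\Pi_nu|\big\|_I .
$$
The first term is at most $N\eps^{3/2}$. Since $|u_t-\Pi_nu_t|^*_1\le N\eps^{d+1}$, estimate \eqref{young} with $s=2$ shows that the second is at most $N|I|^{1/2}\eps^{d/2+1}\le N\eps^2$. This proves \eqref{Rbound}.

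\emph{Step 2.} For a Schwartz function $\varphi$, the value of $[\varphi_j*,\cM]u$ at $x$ is
$$
\int\varphi_j(y)\big\{(\sigma^i(x-y)-\sigma^i(x))D_iu(x-y)+(\nu(x-y)-\nu(x))u(x-y)\big\}dy .
$$
Writing $u=v+(u-v)$ and integrating by parts in the term with $D_i(u-v)$, we find that
\begin{equation}\label{comm1}
|[\varphi_j*,\cM]u|\le NR .
\end{equation}
For $g:=[\Pi_j,\cM]u$ we first expand $\sigma(x-y)$ and $\nu(x-y)$ to first order in $y$. The remainders are $O(|y|^2)$ and their $y$-derivatives are $O(|y|)$, so by the same argument they contribute at most $N\eps R$. The linear terms are combinations, with bounded coefficients, of the components of
$$
Y=\chi_j*u,\qquad\chi=\big(y^l\eta,\,D_i(y^l\eta)\big)_{i,l\le d}.
$$
Thus
\begin{equation}\label{comm2}
|g|\le NX,\qquad X:=|Y|+\eps R .
\end{equation}

\emph{Step 3.} The Fourier transform of $\chi$ has compact support and vanishes near the origin. So $\chi=D_i\tilde\chi^i$, where the $\tilde\chi^i$ are Schwartz functions with zero integral. Therefore
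\begin{gather*}
\eps^{-1}Y=\tilde\chi^i_j*D_iu,\qquad\eps\chi_j*\cL u=(D_i\chi)_j*F^i+\eps\chi_j*F^0
\end{gather*}
are bounded in $L_1$ and tend to zero in $L_1$ as $j\to\infty$, for each $\omega$ and $t$. The first convergence is uniform in $t$, because $Du$ is continuous in $L_1$. Hence
\begin{equation}\label{small}
\eps^{-1}E\sup_{t\le T}|Y_t|_{L_1}+\eps E\int_0^T|\chi_j*\cL u_t|_{L_1}\,dt\to0 .
\end{equation}

The quantity $\Sigma(I)=E\int\sup_{t\in I}|Y_t|\,dx$ is finite by \eqref{doob}. We have
$$
dY=\chi_j*\cL u\,dt+\big(\cM^rY+[\chi_j*,\cM^r]u\big)dw^r .
$$
Davis's inequality for each $x$, with \eqref{bernstein}, \eqref{comm1} and \eqref{Rbound}, gives for $|I|\le\eps^2$
$$
\Sigma(I)\le E\sup_{t\le T}|Y_t|_{L_1}+E\int_I|\chi_j*\cL u_t|_{L_1}\,dt+N|I|^{1/2}\eps^{-1}\Sigma(I)+N\eps^{3/2}.
$$
Choose $c_0\in(0,1)$ with $Nc_0^{1/2}\le1/2$, and divide $[0,T]$ into equal intervals $I_l=[t_l,t_{l+1})$ of length between $c_0\eps^2/2$ and $c_0\eps^2$. For these intervals the third term is absorbed. There are at most $N\eps^{-2}$ of them, and $\|Y\|_{I_l}\le\eps\Sigma(I_l)$. So \eqref{small} and \eqref{Rbound} yield
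\begin{equation}\label{Xsmall}
\sum_l\|X\|_{I_l}\to0\quad\text{as }j\to\infty .
\end{equation}

\emph{Step 4.} The function $v$ is an $L_2$-solution of the reduced form of \eqref{system}, with zero initial value and free terms $g$ and $\bar f=[\Pi_j,\cL]u-\sigma^{ir}D_ig^r$. We use Friedrichs' commutator lemma: if $z$ is bounded and Lipschitz, then the operators $[\Pi_j,z]D_i$ are uniformly bounded in $L_1$ and tend to zero strongly. Applied to $u$ and $Du$, it gives $E\int_0^T|\bar f|_{L_1}\,dt\to0$.

Let $\bar X=\kappa_j*X$. By \eqref{comm2}, \eqref{bernstein} and the inequality $\kappa\le N\kappa*\kappa$, we have $|g|\le N\bar X$. Moreover $\eps|D\bar X|+\eps^2|D^2\bar X|\le N\bar X$. Define
$$
\rho_t=\Big(\int_{t_l}^t\bar X_s^2\,ds\Big)^{1/2}\quad\text{for }t\in I_l .
$$
Then $\eps|D\rho|+\eps^2|D^2\rho|\le N\rho$, so that $\cE(\rho)\le N\eps^{-2}\rho$. Consequently, for each $x$,
$$
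\int_{I_l}(\rho_t^2+\delta)^{-1/2}|g_t|^2\,dt+|I_l|\sup_{t\in I_l}\cE(\rho_t)+\sup_{t\in I_l}\rho_t\le N\Big(\int_{I_l}\bar X_s^2\,ds\Big)^{1/2}.
$$
Freezing $\rho$ at the left endpoints of a finer partition gives a weight. Since $\rho$ increases on $I_l$, the last two terms on the left bound the last two terms of its cost on $I_l$. The first term of the cost converges by dominated convergence as the mesh tends to zero. Lemma \ref{lem weight} with $q=1$ therefore gives, after letting $\delta\downarrow0$,
$$
E\sup_{t\le T}|\Pi_ju_t|_{L_1}\le NE\int_0^T|\bar f|_{L_1}\,dt+N\sum_l\|X\|_{I_l}.
$$
By \eqref{Xsmall} the right-hand side tends to zero. Hence $u=0$.

\subsection*{Existence}
First let the data be regular. Assumption \ref{as structure} for $p$ implies the same assumption for $p=2$. Let $\bS$ be the space of adapted processes in $L_2(\Omega;C([0,T];L_2))$.

The difference $z=u^\eps-u^{\eps'}$ satisfies \eqref{reduced} with $\psi=0$, $g=0$ and $\bar f=\eps\Delta u^\eps-\eps'\Delta u^{\eps'}$. Integration by parts gives
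$$
\int\langle z,\bar f\rangle\,dx\le N(\eps+\eps')\big(|Du^\eps|_{L_2}^2+|Du^{\eps'}|^2_{L_2}\big).
$$
By Lemmas \ref{lem basic}, \ref{lem gronwall} and \ref{lem estimate} with $p=2$, the family $u^\eps$ converges in $\bS$ as $\eps\to0$.

We claim that $U^\eps=(D^\gamma u^\eps)_{|\gamma|\le m}$ also converges in $\bS$. Consider the reduced system of Lemma \ref{lem diff} with $\tilde c$ and $\tilde\nu$ replaced by zero. By Theorem \ref{thm L2} it has a solution $\cR_\eps(\psi',f',g')$ for all square integrable $L_2$-valued data. By \eqref{pge2} the operators $\cR_\eps$, with values in $\bS$, are uniformly bounded. For $\eps=0$ this system is of the form \eqref{system}, with $b=\tilde h+\tilde B$ and $c=\nu=0$, and it satisfies our assumptions with $m=1$ and $p=2$. By the previous paragraph $\cR_\eps$ converges on smooth regular data. These are dense, so $\cR_\eps$ converges strongly.

Put $U^{\eps,0}=0$ and
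$$
U^{\eps,k+1}=\cR_\eps\big(U^\eps_0,\ \tilde cU^{\eps,k}+\tilde f,\ \tilde\nu U^{\eps,k}+\tilde g\big),
$$
where $U_0^\eps$ does not depend on $\eps$. By induction, $U^{\eps,k}$ converges in $\bS$ as $\eps\to0$ for each $k$. By \eqref{pge2},
$$
E\sup_{s\le t}|U^\eps_s-U^{\eps,k+1}_s|^2_{L_2}\le N\int_0^tE|U^\eps_s-U^{\eps,k}_s|^2_{L_2}\,ds .
$$
So $U^{\eps,k}\to U^\eps$ in $\bS$ as $k\to\infty$, uniformly in $\eps$. This proves the claim.

The limit $u$ of $u^\eps$ is thus a continuous $W^m_2$-valued process which satisfies \eqref{system}. Lemma \ref{lem estimate} and Fatou's lemma give \eqref{estimate}. If $p>2$, then $\cV_{2p}=\cV_p$, so $u$ is almost surely bounded in $W^m_{2p}$. By H\"older's inequality it is continuous in $W^m_p$. If $p<2$, we apply the construction to the system for $\varpi^du$ from Remark \ref{rem weight}. By uniqueness for $p=2$, the process $\varpi^du$ is continuous in $W^m_2$. Hence $u$ is again continuous in $W^m_p$.

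Next suppose only that $|\psi|_{W^m_p}+\cK_{m,p}(T)$ is a bounded random variable. We obtain regular data by cutting off in $x$, mollifying in $x$, and setting $f$ and $g$ to zero when $|f_t|_{W^m_p}+|g_t|_{W^{m+1}_p}$ exceeds a large constant. These operations increase $|\psi|_{W^n_p}+\cK_{n,p}(T)$ at most by a constant factor, and the approximations converge almost surely in this norm with $n=m$. By \eqref{estimate} and dominated convergence, the corresponding solutions converge in $L_1(\Omega;C([0,T];W^m_p))$. The limit is a solution, and it satisfies \eqref{estimate} by Fatou's lemma.

In the general case let $\tau_k$ be the first time at which $|\psi|_{W^m_p}+\cK_{m,p}(t)\ge k$, with $\tau_k=\infty$ if there is none. Solve the problem with the data $\psi\mathbf 1_{\tau_k>0}$, $f\mathbf 1_{t\le\tau_k}$ and $g\mathbf 1_{t\le\tau_k}$. By uniqueness, applied to the stopped system, these solutions are consistent on $[0,\tau_k)$. Almost surely $\tau_k=\infty$ for large $k$, so they define a solution which is continuous in $W^m_p$. Fatou's lemma gives \eqref{estimate}. \qed

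\section{Proof of Theorem \ref{thm sharp}}

To get (ii) from (i), apply Theorem \ref{thm main} to $S^{-1}u$. Clearly (ii) implies (iii). Assume (iii). For $(A,B)\in\cC$, the coefficients $a^{11}=A/2$ and $b^1=B$, with all other $a^{ij}$ and $b^i$ zero, are of type $\cC$. Taking $\psi$ to be the product of a function of $x^1$ and a fixed function of the other variables, we may assume that $d=1$. The operator $(1+D)^n$ is an isomorphism of $W^n_p(\bR)$ onto $L_p(\bR)$ which commutes with the solution operators, so we may take $n=0$. A dilation of $x$ replaces $(A,B)$ with $(s^2A,sB)$ and preserves the estimate. Therefore
\begin{equation}\label{uniform}
E|u_T|^q_{L_p}\le N|\psi|^q_{L_p}
\end{equation}
for all systems
$$
du=(\tfrac12A_tD^2u+B_tDu)\,dt+\nu_tu\,dw^1
$$
in which $(A_t,B_t)\in\cC$ and $\nu_t$ are step functions and $|\nu_t|\le1$. No bound on $(A_t,B_t)$ is needed. Note that $(0,0)\in\cC$.

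\emph{Step 1.} Let $\cB$ be the closed convex hull of the set of matrices $B$ such that $(A,B)\in\cC$ for some $A\le1$. Then $\cB=-\cB$, and
$$
\cW=\{B:\ sB\in\cB\text{ for all }s\in\bR\}
$$
is a linear space with $\cB+\cW=\cB$. The closed symmetric convex set $\cB\cap\cW^\perp$ contains no line through the origin, so it is bounded. If $(A,B)\in\cC$, then $A^{-1/2}B\in\cB$ when $A>0$, and $B\in\cW$ when $A=0$. Hence
$$
\dist(B,\cW)^2\le NA\quad\text{on }\cC .
$$
It suffices to show that $\cW\subset\cV_p$ in some basis of $\bR^M$.

\emph{Step 2.} Let $B\in\cW$ and $\tau>0$. We show that $e^{i\xi B}$ is a limit of symbols of solution operators of the above systems with $\nu=0$, over a time interval of length $\tau$. Here and below symbols converge locally uniformly in $\xi\in\mathbb C$. For $\psi$ as in (iii), this implies convergence of the solutions in the Schwartz space.

For $\eps>0$ approximate $B/(\eps\tau)\in\cB$ by a convex combination $\sum_k\lambda_kB_k$, where $(A_k,B_k)\in\cC$ and $A_k\le1$. Cycle through the pairs $(\eps^2A_k,\eps B_k)$, spending the proportion $\lambda_k$ of the time on the $k$-th. By the Lie product formula, as the period tends to zero the symbols converge to
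$$
\exp\Big(i\xi\eps\tau\sum_k\lambda_kB_k-\tfrac12\xi^2\eps^2\tau\sum_k\lambda_kA_k\Big).
$$
Letting the combination tend to $B/(\eps\tau)$, and then $\eps\to0$, we obtain $e^{i\xi B}$.

By \eqref{uniform}, it follows that all products
\begin{equation}\label{products}
e^{i\xi B_1}\cdots e^{i\xi B_k},\qquad k\ge1,\quad B_1,\dots,B_k\in\cW,
\end{equation}
are Fourier multipliers in $L_p$ with uniformly bounded norms.

\emph{Step 3.} The multiplier norm dominates the supremum of the symbol. So the group generated by the matrices $e^{iB}$, $B\in\cW$, is bounded. Averaging over its closure, we find a positive definite Hermitian matrix $\mathsf H$ with $e^{-isB^*}\mathsf He^{isB}=\mathsf H$ for all $s\in\bR$ and $B\in\cW$. Thus $B^*\mathsf H=\mathsf HB$. As $B$ is real, the same identity holds for the positive definite matrix $\operatorname{Re}\mathsf H$. After a real change of basis, $\cW$ therefore consists of symmetric matrices. This proves (i) for $p=2$.

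\emph{Step 4.} Let $p\ne2$ and $B,B'\in\cW$. As $k\to\infty$,
$$
\big(e^{i\xi B/k}e^{i\xi B'/k}e^{-i\xi B/k}e^{-i\xi B'/k}\big)^{k^2}\to e^{-\xi^2[B,B']}.
$$
The left-hand side is of the form \eqref{products}, so the limit is a multiplier in $L_p$. The matrix $[B,B']$ is antisymmetric. If it is not zero, it has an eigenvalue $i\mu$ with $\mu\in\bR\setminus\{0\}$, and then $e^{-i\mu\xi^2}$ is a multiplier in $L_p$. This is false for $p\ne2$, see \cite{H}: for $p<2$ test on narrow Gaussians, and for $p>2$ use duality. The same fact underlies \cite{B66}. So the matrices in $\cW$ commute, and they are diagonal in a common basis. This proves (i) for $p>2$.

\emph{Step 5.} Let $p<2$, and work in this basis. Suppose that $\cW$ contains a matrix $B$ which is not scalar. After relabelling and scaling, $B^{11}-B^{22}=1$. Let $Jz=\varkappa z^1e_2$ for $z\in\bR^M$, where $\varkappa>0$ is so small that $|J|\le1$ in the original basis. Then $J^2=0$.

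Divide $[0,T]$ into $2k$ equal intervals. On the $l$-th odd interval take $(A_t,B_t)=(0,0)$ and $\nu_t=J$. The solution operator there is $I+\varsigma_lJ$, where $\varsigma_l$ is the increment of $w^1$. On the even intervals take $\nu_t=0$ and use the approximations of $e^{i\xi B}$ from Step 2. By Fatou's lemma and density, \eqref{uniform} holds for all $\psi\in L_p$ with
$$
u_T=e^{BD}(I+\varsigma_kJ)\cdots e^{BD}(I+\varsigma_1J)\psi ,
$$
where $e^{BD}$ translates the $l$-th component by $B^{ll}$. For $\psi=\mathbf 1_{[0,1)}e_1$ the second component of $u_T$ is
$$
\varkappa\sum_{l=1}^k\varsigma_l\,\mathbf 1_{[0,1)}(x+kB^{22}+l-1).
$$
The summands have disjoint supports, so $|u_T|^p_{L_p}\ge\varkappa^p\sum_l|\varsigma_l|^p$. By the law of large numbers, $k^{p/2-1}\sum_l|\varsigma_l|^p$ converges in probability to a positive constant. Since $p<2$, this contradicts \eqref{uniform} as $k\to\infty$. Hence $\cW$ consists of scalar matrices, and the proof is complete. \qed

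\begin{thebibliography}{99}

\bibitem{B66} P. Brenner, The Cauchy problem for symmetric hyperbolic systems in $L_p$, Math. Scand. 19 (1966), 27--37.

\bibitem{B73} P. Brenner, The Cauchy problem for systems in $L_p$ and $L_{p,\alpha}$, Ark. Mat. 11 (1973), 75--101.

\bibitem{CM} A. Cialdea and V. Maz'ya, The $L^p$-dissipativity of certain differential and integral operators, arXiv:1711.06996.

\bibitem{D} K. Dareiotis, A note on degenerate stochastic integro-differential equations, arXiv:1406.5649.

\bibitem{F} M. I. Freidlin, On the factorization of non-negative definite matrices, Theory Probab. Appl. 13 (1968), 354--356.

\bibitem{GGK} M. Gerencs\'er, I. Gy\"ongy and N. V. Krylov, On the solvability of degenerate stochastic partial differential equations in Sobolev spaces, Stoch. PDE Anal. Comp. 3 (2015), 52--83. Statements are quoted from the April 2014 version, arXiv:1404.4401.

\bibitem{GR} O. Gu\`es and J. Rauch, Hyperbolic $L^p$ multipliers are translations, Comm. Partial Differential Equations 31 (2006).

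\bibitem{Gu} W. Gustin, Boxing inequalities, J. Math. Mech. 9 (1960), 229--239.

\bibitem{GK} I. Gy\"ongy and N. V. Krylov, On the rate of convergence of splitting-up approximations for SPDEs, Progr. Probab. 56, Birkh\"auser, 2003, 301--321.

\bibitem{GW} I. Gy\"ongy and S. Wu, On $L_p$-solvability of stochastic integro-differential equations, arXiv:1907.04876.

\bibitem{H} L. H\"ormander, Estimates for translation invariant operators in $L^p$ spaces, Acta Math. 104 (1960), 93--140.

\bibitem{KV} A. Kalai and S. Vempala, Efficient algorithms for online decision problems, J. Comput. System Sci. 71 (2005), 291--307.

\bibitem{KK} I. Kim and K.-H. Kim, A sharp $L_p$-regularity result for second-order stochastic partial differential equations with unbounded and fully degenerate leading coefficients, arXiv:1905.07545.

\bibitem{KR81} N. V. Krylov and B. L. Rozovskii, Stochastic evolution equations, J. Soviet Math. 16 (1981), 1233--1277.

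\bibitem{KR86} N. V. Krylov and B. L. Rozovskii, Characteristics of degenerating second-order parabolic It\^o equations, J. Soviet Math. 32 (1986), 336--348.

\bibitem{LM} J.-M. Leahy and R. Mikulevi\v cius, On degenerate linear stochastic evolution equations driven by jump processes, arXiv:1406.4541.

\bibitem{NVW} J. van Neerven, M. Veraar and L. Weis, Stochastic integration in UMD Banach spaces, Ann. Probab. 35 (2007), 1438--1478.

\bibitem{OR} O. A. Oleinik and E. V. Radkevich, Second Order Equations with Nonnegative Characteristic Form, Plenum Press, New York, 1973.

\bibitem{PS} R. S. Phillips and L. Sarason, Elliptic-parabolic equations of the second order, J. Math. Mech. 17 (1968), 891--917.

\end{thebibliography}

\end{document}
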